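\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\A{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Hy{{\mathbb H}}
\def\OO{{\mathcal O}}
\def\KK{{\mathcal K}}
\def\CC{{\mathcal C}}
\def\UU{{\mathcal U}}
\def\h{{\mathfrak h}}
\def\so{{\mathfrak{so}}}
\def\vol{\operatorname{vol}}
\def\disc{\operatorname{disc}}
\def\Ht{\operatorname{Ht}}
\def\Spin{\operatorname{Spin}}
\def\SO{\operatorname{SO}}
\def\Or{\operatorname{O}}
\def\Tr{\operatorname{Tr}}
\def\End{\operatorname{End}}
\def\Gr{\operatorname{Gr}}

\begin{document}

\title{Counting totally geodesic submanifolds by volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
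\maketitle

\section*{Introduction}

In this paper we prove an analogue of the prime geodesic theorem for totally
geodesic submanifolds of higher dimension. Let $\Gamma\backslash\Hy^n$ be a
congruence arithmetic hyperbolic orbifold of simplest type, let $2\le k<n$, and
let $\pi_k(X)$ be the number of its immersed totally geodesic suborbifolds of
dimension $k$ and volume at most $X$. Our result is that
\[
   \pi_k(X)\sim c\,X^{(n-k+1)/k}
\]
for some $c>0$; see Theorem \ref{main}. Without the congruence hypothesis we
obtain the order of magnitude. It follows that in any hyperbolic $n$-manifold of
finite volume the number of totally geodesic hypersurfaces of volume at most $X$
is either bounded or of exact order $X^{2/(n-1)}$; see Corollary \ref{hyper}.

A submanifold that comes from a rational subspace is counted by counting its
lifts through a compact set, each weighted by the reciprocal of its volume. The
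lifts are rational points of a Grassmannian, and the volume is a power of the
height multiplied by an Euler product. That product is not bounded away from
$0$, so reduction theory and a sieve are needed to control it. When $k<n/2$
there may be further submanifolds, defined over extensions of the ground field.
They were found by Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS}, and
in Section \ref{sec:weil} we show that they are rarer by a power of $X$.

As far as we know, an asymptotic formula has been proved before only for surfaces
in certain Bianchi orbifolds. Jung \cite[Theorem 1.1]{Jung} treats
$\mathrm{PSL}_2$ of the integers of $\Q(\sqrt{-a})$ when $a\equiv3\pmod 4$ and no
invariant of the class group is divisible by $4$, and records the formula for
$a=1$. Lee \cite{Lee} has since treated $a=2$. Both proofs list the surfaces and
compute the area of each from a quaternion order. Jung notes that a formula of
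the shape $cX$ for Bianchi groups is first mentioned in a letter of Sarnak, and
he asks for an analytic-geometric proof. For a general hyperbolic $3$-manifold
of finite volume, Mohammadi and Oh \cite[Corollary 10.7]{MO} prove
$\pi_2(X)\ll X^{5+\varepsilon}$; by Corollary \ref{hyper} the sharp exponent
is $1$. See also \cite[Theorem 1.11]{LMPT} for a lower bound on the number of
incommensurable surfaces. We do not evaluate $c$ in closed form, as Jung and Lee
do in their cases, and we give no error term. Nor do we treat the other types of
arithmetic orbifold, which occur only for odd $n$ and contain no totally
geodesic hypersurface.

Several of our tools are old. Weighting orbits by the covolumes of their
stabilizers goes back to Siegel \cite{Siegel}; for the adelic form see
\cite{BR}. Comparing such a covolume with the height of a Lie algebra is an
idea used in \cite{EMV}. In Section \ref{sec:red} we discard the lattices that
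have an unusually short vector, as is done in \cite{Sch68} and \cite[\S3]{GG},
and we handle large primes by the method of Ekedahl \cite{Ek}.

\section{Geodesic planes}

Let $F\subset\R$ be a totally real field of degree $d$ with ring of integers
$\OO$. Let $V$ be an $F$-vector space of dimension $N=n+1\ge4$ with a symmetric
bilinear form $(x,y)$, which has signature $(n,1)$ on $V_\R=V\otimes_F\R$ and is
positive definite at the other real places. Fix an $\OO$-lattice $L\subset V$ on
which the form is integral. The isometry group of $\Hy^n$ is $\Or(V_\R)/\pm1$.

\begin{definition}
A group $\Gamma$ of isometries is {\sl arithmetic of simplest type} if it is
commensurable with the image of $\Or(L)$, for some $F$, $V$ and $L$ as above. It
is a {\sl congruence} group if it also contains the image of
$\tilde\Gamma=\Spin(V)(F)\cap\KK$ for some compact open subgroup $\KK$ of
$\Spin(V)(\A_f)$.
\end{definition}

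The Bianchi groups are examples: take for $V$ the binary Hermitian forms over an
imaginary quadratic field. Fix such a group $\Gamma$. Each of its elements is
represented by a similitude of $V$ defined over $F$. Indeed, a subgroup of finite
index in $\Or(L)$ spans $\End_F V$, so $\Gamma$ normalizes that algebra, and the
Skolem--Noether theorem applies.

Fix $k$ with $2\le k<n$, and put $m=k+1$. A {\sl plane} is a totally geodesic
$k$-dimensional subspace $Y\subset\Hy^n$. It corresponds to a subspace
$W_Y\subset V_\R$ of signature $(k,1)$. We write $\Gamma_Y$ for its stabilizer,
$\vol(Y)$ for the volume of $\Gamma_Y\backslash Y$, and $\kappa(Y)$ for the order
of the group fixing $Y$ pointwise. The number $\kappa(Y)$ is bounded, because
$\Gamma$ is virtually torsion free.

\begin{definition}
A plane is {\sl periodic} if $\vol(Y)<\infty$. The number of $\Gamma$-orbits of
planes with $\vol(Y)\le X$ is denoted by $\pi_k(X)$.
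\end{definition}

On passing to a subgroup of index $j$, an orbit splits into at most $j$ orbits
and the volume is multiplied by a number between $1$ and $j$. So upper and lower
bounds by powers of $X$ depend only on the commensurability class.

Throughout, $p$ is a prime of $F$ and $q$ is its norm. For an $\OO$-lattice $M$
with a nondegenerate form, $M^\#$ is the dual lattice and $\disc M$ is the
absolute norm of the discriminant ideal. Implied constants may depend on $V$,
$L$, $\Gamma$ and on auxiliary parameters such as $\varepsilon$, but never on the
plane or on $p$.

The following description is essentially that of \cite{BBKS}. We include a proof
to fix the form in which we use it.

\begin{lemma}\label{classify}
Let $Y$ be periodic. There are a totally real field $K$ with
$F\subset K\subset\R$ and an orthogonal decomposition $V=W\oplus U$ over $F$ with
the following properties. The space $U$ is totally positive definite. The space
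$W$ is a $K$-vector space of dimension $m$, on which
$(x,y)=\Tr_{K/F}[x,y]$ for a $K$-bilinear form $[x,y]$. Finally, $W_Y$ is the
subspace of $W_\R$ on which $K$ acts through its inclusion in $\R$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the Lie algebra of the Zariski closure of the stabilizer of
$W_Y$ in $\Or(L)$. It is defined over $F$, and
$\mathfrak a_\R\subset\so(W_Y)\oplus\so(W_Y^\perp)$ projects onto the first factor
by the Borel density theorem. The first factor is simple and noncompact and the
second is compact, so $\so(W_Y)$ is an ideal of $\mathfrak a_\R$.

Put $E=W_Y\otimes\C$. Every simple ideal $\mathfrak s$ of $\so(E)$ satisfies
$\mathfrak sV_\C=E$. If $\tau$ is an automorphism of $\C$ over $F$, then
$\tau\mathfrak s$ is a simple ideal of $\mathfrak a_\C$. Either it lies in
$\so(E)$, and then $\tau E=E$; or it commutes with $\so(E)$, and then it kills $E$
by Schur's lemma, so $\tau E\perp E$. Thus $E$ has finitely many conjugates and
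they are mutually orthogonal. Let $K$ be its field of definition and $W$ the sum
of the conjugates, with $K$ acting on $\tau E$ through $\tau$. This action is
self-adjoint, which gives the form $[x,y]$. A complex place of $K$ would give a
subspace of signature $(m,m)$ at a real place of $F$, which is impossible. The
space $U=W^\perp$ is totally positive because $W_Y$ has a negative vector.
\end{proof}

We put $e=[K:F]$ and $r=\dim U=N-em$. We call $Y$ a {\sl subform plane} if $e=1$
and a {\sl Weil restriction plane} if $e\ge2$. Every totally positive definite
subspace $U\subset V$ of dimension $N-m$ gives a periodic plane, by the theorem
of Borel and Harish-Chandra, so subform planes correspond to such subspaces.

\begin{lemma}\label{unfold}
For each $\varepsilon>0$ there is a continuous function $\varphi\ge0$ of compact
support on $\Hy^n$ such that every periodic plane $Y$ satisfies
\[
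  (1-\varepsilon)\vol(Y)\le\kappa(Y)\sum_{Y'\in\Gamma Y}\int_{Y'}\varphi\le\vol(Y).
\]
\end{lemma}

\begin{proof}
The middle term is the integral over $\Gamma_Y\backslash Y$ of
$\Phi=\sum_{\gamma\in\Gamma}\varphi\circ\gamma$. Take an invariant family of
disjoint horoballs whose complement is compact modulo $\Gamma$, and shrink each
of them by a distance $t$. Choose $\varphi$ so that $\Phi\le1$, with equality
outside the shrunken horoballs. An original horoball that meets $Y$ does so in a
ball or a horoball of $Y$, and this shrinks concentrically by at least $t$. Its
volume modulo its stabilizer is thereby multiplied by at most $e^{-(k-1)t}$.
Since $k\ge2$, it is enough to take $t$ large.
\end{proof}

\section{Volumes}\label{sec:vol}

Keep the notation of Lemma \ref{classify}, and put $M=L\cap W$. Let $H$ be the
spin group of $[x,y]$, regarded as a group over $F$ which acts trivially on $U$.
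Its Lie algebra $\h$ consists of the skew $K$-linear maps of $W$. We give it the
form $\langle A,A'\rangle=-\frac12\operatorname{tr}_F(AA')$ and the lattice
\[
   \h_\OO=\{A\in\h\mid AM^\#\subset M\}.
\]
Let $\mu_p$ be the Haar measure on $H(F_p)$ whose tangent measure gives volume
$1$ to $\h_{\OO,p}$. The form $\langle\ ,\ \rangle$ gives a Haar measure on
$H(F\otimes_\Q\R)$, which is a product of $\Spin(k,1)$ and compact spin groups.

\begin{proposition}\label{tam}
If $\CC=\prod\CC_p$ is a compact open subgroup of $H(\A_f)$, then the covolume of
$H(F)\cap\CC$ in $H(F\otimes_\Q\R)$ is
$c\,(\disc\h_\OO)^{1/2}\prod_p\mu_p(\CC_p)^{-1}$, where $c>0$ depends only on
$F$, $m$ and $e$.
\end{proposition}

\begin{proof}
The Tamagawa measure is the Haar measure whose tangent measure gives volume $1$
to $\h(\A)/\h(F)$. It is therefore the product of the measures above, divided by
the covolume of $\h_\OO$, which is a constant multiple of
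$(\disc\h_\OO)^{1/2}$. The Tamagawa number of $H$ is $1$ \cite{Weil}, and
$H(F)$ is dense in $H(\A_f)$ by strong approximation \cite[Theorem 7.12]{PR}.
\end{proof}

The volume of $(H(F)\cap\CC)\backslash Y$ is a fixed multiple of this covolume,
times the order of the kernel of the action on $Y$.

\begin{lemma}\label{localupper}
If $\CC_p$ is the stabilizer of $L_p$ in $H(F_p)$, then $\mu_p(\CC_p)\ll1$.
\end{lemma}

\begin{proof}
The map from $H(F_p)$ to $\SO(V_p)$ has kernel of order at most $2^e$, so we may
work with the image. Let $a=1$ if $p\nmid2\disc L$, and let $a$ be a large
constant otherwise. If $g$ is in the image and $g\equiv1\bmod p^a\End L_p$, then
$A=(g-1)(g+1)^{-1}$ lies in $\h_p$ and sends $L_p^\#$ into $pL_p$. Since $L^\#$
projects onto $M^\#$, we have $A\in p\h_{\OO,p}$. The Cayley transform does not
increase measure on that set, so these $g$ form a subgroup of measure at most
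$q^{-\dim\h}$.

Its index is bounded if $p\mid2\disc L$. For the other primes, the index is at
most the number of points in the reduction of the image of $H$ in $\End V$. That
image is a variety of dimension $\dim\h$ whose degree is bounded in terms of $N$.
The same then holds for its reduction, which has $O(q^{\dim\h})$ points.
\end{proof}

From here to the end of Section \ref{sec:count} we assume that $\Gamma$ is a
congruence group and consider only subform planes. We write $\vol(U)$ and
$\kappa(U)$ for $\vol(Y)$ and $\kappa(Y)$, and we put $D(U)=\disc(L\cap U)$.

After shrinking $\KK$ we may assume that $\tilde\Gamma$ is torsion free, that
$\KK=\prod\KK_p$, and that $\KK_p$ preserves $L_p$. Let $\Gamma^1$ be the preimage
of $\Gamma$ in $\Or(V)(F)$. Let $\gamma_1=1,\gamma_2,\dots$ represent the finitely
many right cosets of the image of $\tilde\Gamma$ in $\Gamma^1$. Fix a finite set
$S$ of primes such that for $p\notin S$ we have $p\nmid2\disc L$, all $\gamma_j$
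lie in $\Or(L_p)$, and $\KK_p$ is the full stabilizer of $L_p$. Put
\[
  \psi_p(U)=\Bigl(\frac{\disc M_p}{\disc(L\cap U)_p}\Bigr)^{k/2}
            \mu_p(\KK_p\cap H(F_p))^{-1}.
\]
Put $\iota_{j,p}(U)=1$ if there is a $g\in\KK_p$ such that $g\gamma_j$ fixes $U$
pointwise, and $\iota_{j,p}(U)=0$ otherwise.

These functions make sense for every nondegenerate $r$-dimensional subspace of
$V_p$. They are invariant under an open subgroup of $\Spin(V)(F_p)$, whose orbits
on nondegenerate subspaces are open. Hence they are locally constant there.

\begin{definition}
For $p\notin S$ let $x_p(U)$ be $0$, $1/q$ or $1$, according as the radical of
the form on $(L\cap U)/p(L\cap U)$ has dimension $0$, $1$, or at least $2$. Put
$\sigma(U)=\sum_{p\notin S}x_p(U)$. For $z$ larger than the norms of the primes in
$S$, put $\sigma_z(U)=\sum_{q>z}x_p(U)$.
\end{definition}

\begin{lemma}\label{local}
For $p\in S$ we have $|\log\psi_p(U)|\ll1$. For $p\notin S$ we have
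$|\log\psi_p(U)|\ll q^{-2}+x_p(U)$, and if $x_p(U)<1$ then $\iota_{j,p}(U)=1$ for
all $j$.
\end{lemma}

\begin{proof}
The ratio of discriminants lies between $(\disc L_p)^{-1}$ and $\disc L_p$. Here
$\h_\OO=\wedge^2M\subset\wedge^2L$. So for $p\in S$ the group
$\KK_p\cap H(F_p)$ contains the exponential of $p^a\h_{\OO,p}$ for a fixed $a$.
This bounds its measure below, and Lemma \ref{localupper} bounds it above.

Let $p\notin S$, and let bars denote reduction. The subspaces $\bar U$ and
$\bar M=\bar U^\perp$ of $\bar L$ have the same radical $Z$. Fix a basis of
$(L\cap U)_p$. The linearly independent $r$-tuples in $L_p$ with the same Gram
matrix form a smooth scheme. The orbit map from the spin group scheme of $L_p$ to
this scheme is smooth, since its differential has kernel $\wedge^2\bar M$, of the
right dimension. So the stabilizer is smooth, and the measure we want is
$q^{-\dim\h}$ times the number of points of its special fibre.

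That fibre is the preimage in the spin group of an extension of $\SO(\bar M/Z)$
by a connected unipotent group. It is semisimple and connected if $Z=0$, it is
connected if $\dim Z=1$, and it always has at most two components. The measure
is accordingly $1+O(q^{-2})$, or $1+O(q^{-1})$, or between two positive
constants.

Finally, if $\dim Z\le1$ then $M_p$ has a unimodular orthogonal summand of rank
$2$. The determinant and spinor norm identify $\Or(L_p)$, modulo the image of
$\KK_p$, with $\{\pm1\}\times\OO_p^\times/\OO_p^{\times2}$. Reflections in that
summand generate this quotient, and they fix $U$. So $\iota_{j,p}(U)=1$.
\end{proof}

\begin{definition}
The subspace $U$ is {\sl special} if $\kappa(U)>1$ or if some element of
$\Gamma_Y$ acts nontrivially on the projective space of $U$.
\end{definition}

\begin{proposition}\label{volume}
There is a constant $c_0>0$ such that if $U$ is not special then
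\begin{equation}\label{volformula}
  \vol(U)=c_0\,D(U)^{k/2}\,
     \frac{\prod_p\psi_p(U)}{\sum_j\prod_p\iota_{j,p}(U)}.
\end{equation}
For every $U$ the two sides agree up to a bounded factor.
\end{proposition}

\begin{proof}
Let $\Gamma'=\tilde\Gamma\cap H(F)$. Since $\disc\wedge^2M=(\disc M)^k$ and
$\Gamma'$ is torsion free, Proposition \ref{tam} shows that $\Gamma'\backslash Y$
has volume $c_0D(U)^{k/2}\prod\psi_p(U)$. The stabilizer of $Y$ in
$\tilde\Gamma$ acts on the definite lattice $L\cap U$ through a finite group of
bounded order, so $\Gamma'$ has bounded index in $\Gamma_Y$. The denominator in
(\ref{volformula}) is bounded and is at least $1$. This proves the last
assertion.

Suppose $U$ is not special. A similitude representing an element of $\Gamma_Y$
is a scalar on $U$, and dividing by that scalar gives an element of $\Gamma^1$
fixing $U$ pointwise. So $\Gamma_Y$ is isomorphic to the pointwise stabilizer of
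$U$ in $\Gamma^1$, and it acts faithfully on $Y$. The index of $\Gamma'$ in it is
the number of $j$ for which $g\gamma_j$ fixes $U$ pointwise for some
$g\in\tilde\Gamma$.

By Witt's theorem this condition on $g$ has a solution in $\SO(V)(F)$. Its spinor
norm is positive at the definite places. Every such element of $F^\times$ is a
spinor norm from $\SO(W)(F)$, because $m\ge3$ \cite[101:8]{OM}. Hence there is a
solution $g_0\in\Spin(V)(F)$, and the set of all solutions is $Hg_0$. By strong
approximation $H(F)g_0$ meets $\KK$ exactly when $\iota_{j,p}(U)=1$ for all $p$.
\end{proof}

Let $v_z(U)$ be the right side of (\ref{volformula}) with both products
restricted to $q\le z$. Lemma \ref{local} and Proposition \ref{volume} give the
following.

\begin{corollary}\label{trunc}
The logarithms of $\vol(U)/D(U)^{k/2}$ and of $v_z(U)/D(U)^{k/2}$ are
$O(1+\sigma(U))$, uniformly in $z$. If $U$ is not special and $\sigma_z(U)<1$,
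then $\log(\vol(U)/v_z(U))=O(z^{-1}+\sigma_z(U))$.
\end{corollary}

\section{Reduction theory}\label{sec:red}

We show in this section that the exceptions allowed by Corollary \ref{trunc} are
rare.

Give $V\otimes_\Q\R$ a Euclidean norm, using the given form at the definite
places and a fixed positive form on $V_\R$. The {\sl height} $\Ht(U)$ is the
covolume of $L\cap U$ in its real span. For totally positive $U$, the ratio
$D(U)/\Ht(U)^2$ is a continuous positive function of $U_\R$.

Fix a compact set $\Omega\subset\Hy^n$. Let $\UU(B)$ be the set of $U$ of height
at most $B$ whose plane meets $\Omega$. On these subspaces the given form is
uniformly comparable with the Euclidean one at every real place, and
$D(U)\asymp\Ht(U)^2$.

Choose $u_1,\dots,u_r\in L\cap U$ in turn, each as short as possible subject to
being linearly independent over $F$ of its predecessors. Let $T_i$ be the power
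of $2$ with $T_i\le|u_i|<2T_i$, and call $T=(T_1,\dots,T_r)$ the {\sl type} of
$U$. The successive minima of $L\cap U$ over $\Z$ are comparable with the $T_i$,
each taken $d$ times. So Minkowski's second theorem gives
$\Ht(U)\asymp\prod T_i^d$, and shows that $\sum\OO u_i$ has bounded index in
$L\cap U$. We enlarge $S$ so that it contains all primes dividing these indices.

A {\sl frame} of $U$ is a tuple of the form $u_j+\sum_{i<j}a_{ij}u_i$, with
$a_{ij}\in\OO$ of size at most $T_j/T_i$ at every real place. Each frame reduces
to a basis of $\bar U$ at every $p\notin S$. The frames of subspaces of type $T$
lie in the {\sl box} of type $T$, which consists of the tuples in $L^r$ whose
$i$-th member has length at most a suitable constant times $T_i$.

\begin{lemma}\label{boxes}
Let $\mathcal S\subset\UU(B)$, let $A\ge1$, and suppose that every type $T$
occurring in $\mathcal S$ has $T_r/T_1\ge A$. Suppose also that, for each type,
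the frames of members of $\mathcal S$ occupy at most a proportion $\rho$ of the
box. Then $\#\mathcal S\ll\rho A^{-1/2}B^N$.
\end{lemma}

\begin{proof}
The box has $O(\prod T_i^{dN})$ elements, and each $U$ has $\gg T_r/T_1$ frames.
So type $T$ contributes $O(\rho\,(T_1/T_r)\prod T_i^{dN})$. When the ratios
$T_i/T_1$ are fixed, the sum over $T_1$ is geometric and is
$O(\rho\,(T_1/T_r)B^N)$. There are at most $(a+1)^r$ choices of the ratios with
$T_r/T_1=2^a$. Now sum over $2^a\ge A$.
\end{proof}

In particular $\#\UU(B)\ll B^N$. Put $\eta=1/(3r)$, and call $U\in\UU(B)$
{\sl balanced} if $T_1^d\ge B^\eta$. If $U$ is not balanced, then either
$T_r^d\le B^{2\eta}$, so that $\Ht(U)\ll B^{2/3}$, or $T_r/T_1\ge B^{\eta/d}$.
By the lemma, the number of unbalanced $U$ is $O(B^{N-\eta/(2d)})$.

\begin{proposition}\label{sieve}
For every $t>0$ we have $\sum_{U\in\UU(B)}e^{t\sigma(U)}\ll_tB^N$. Moreover
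\[
  \limsup_{B\to\infty}B^{-N}\#\{U\in\UU(B)\mid\sigma_z(U)>z^{-1/2}\}\ll z^{-1/2}.
\]
\end{proposition}

\begin{proof}
We may take $B$ large. A prime with $x_p(U)\ne0$ divides the discriminant ideal
of $L\cap U$, whose norm is $O(B^2)$. So $e^{t\sigma(U)}\ll B^\varepsilon$, and we
may ignore the unbalanced subspaces.

Suppose $u_1,\dots,u_r$ is a frame and $x_p(U)=1$. Let $i$ be the first index for
which the span of $\bar u_1,\dots,\bar u_i$ has a radical of dimension at least
$2$. The span of $\bar u_1,\dots,\bar u_{i-1}$ then has a radical of dimension
$1$, spanned by a vector $w\ne0$ of $\bar L$, and
\begin{equation}\label{twoconditions}
   p\mid\det\bigl((u_a,u_b)\bigr)_{a,b<i},\qquad (\bar u_i,w)=0 .
\end{equation}
The Gram determinants are nonzero polynomials modulo $p$. Therefore the
condition $x_p\ne0$ confines the frame to a proportion $O(q^{-1})$ of the residue
classes modulo $p$, and the condition $x_p=1$ confines it to a proportion
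$O(q^{-2})$.

If an ideal $\mathfrak a$ has norm $|\mathfrak a|\le B^\eta\le T_1^d$, then
$\mathfrak aL$ has a fundamental domain of diameter $O(T_1)$. Each residue class
modulo $\mathfrak a$ then has at most a constant times its expected share of the
box. Let $\mathfrak a$ be squarefree and prime to $S$, with
$|\mathfrak a|\le B^\eta$ and with $\omega(\mathfrak a)$ prime factors. Lemma
\ref{boxes} shows that, among balanced $U\in\UU(B)$,
\begin{equation}\label{congr}
\begin{split}
 \#\{U\mid x_p(U)\ne0\text{ for all }p\mid\mathfrak a\}
       &\ll C^{\omega(\mathfrak a)}|\mathfrak a|^{-1}B^N,\\
 \#\{U\mid x_p(U)=1\text{ for all }p\mid\mathfrak a\}
       &\ll C^{\omega(\mathfrak a)}|\mathfrak a|^{-2}B^N,
\end{split}
\end{equation}
for some constant $C$.

Let $\omega_2(U)$ be the number of primes with $x_p(U)=1$. By the Cauchy--Schwarz
inequality, the first assertion follows if we bound the sums of
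$\prod_{x_p(U)\ne0}(1+t/q)$ and of $e^{t\omega_2(U)}$, for every $t$. Expand the
product as $\sum t^{\omega(\mathfrak a)}/|\mathfrak a|$. The terms with
$|\mathfrak a|>B^\eta$ total $O(B^{\varepsilon-\eta})$ for each $U$. By
(\ref{congr}) the other terms contribute
$\ll B^N\sum(Ct)^{\omega(\mathfrak a)}|\mathfrak a|^{-2}\ll B^N$.

Next, if $\omega_2(U)=j$ and $j'=\lfloor\eta j/3\rfloor$, then the $j'$ smallest
primes with $x_p(U)=1$ have a product of norm at most $D(U)^{\eta/3}\le B^\eta$.
By (\ref{congr}) there are $O(B^N(C\sum_pq^{-2})^{j'}/j'!)$ such $U$. This decays
faster than any exponential in $j$, which proves the first assertion.

For the second, (\ref{congr}) shows that the primes with $z<q\le B^\eta$
contribute $O(B^N/z)$ to $\sum_U\sigma_z(U)$. Each $U$ has $O(1)$ primes with
$q>B^\eta$ and $x_p(U)\ne0$. These contribute $O(B^{-\eta})$ to $\sigma_z(U)$,
unless one of them has $x_p(U)=1$. So it remains to show that this last event is
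rare.

Fix $i$ and $u_1,\dots,u_{i-1}$. The determinant in (\ref{twoconditions}) is
nonzero, since $U$ is definite, and its norm is $B^{O(1)}$. This leaves $O(1)$
choices of $p$ with $q>B^\eta$. For each of them, some vector $b$ in a fixed
$\Z$-basis of $L$ has $(\bar b,w)\ne0$. On a progression $u+\Z b$ the solutions of
$(\bar u_i,w)=0$ are spaced by the residue characteristic, which is at least
$q^{1/d}$. So the frames in question occupy a proportion $O(B^{-\eta/d})$ of the
box, and Lemma \ref{boxes} finishes the proof.
\end{proof}

\begin{proposition}\label{special}
The number of special $U\in\UU(B)$ is $o(B^N)$.
\end{proposition}

\begin{proof}
Since $\Gamma$ is commensurable with the image of $\Or(L)$, we may represent its
elements by similitudes $\gamma$ with $\gamma L\subset L$ whose multipliers
$\lambda$ lie in a finite set.

Suppose first that such a $\gamma$ preserves $U$ and is not a scalar on it. By
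Lemma \ref{boxes} we may discard $O(A^{-1/2}B^N)+o(B^N)$ subspaces and assume that
$U$ is balanced with $T_r/T_1\le A$. Let $g$ be the matrix of $\gamma|_U$ in a
frame $(u_i)$. Its denominators are bounded, because the frame generates a
submodule of bounded index. The vectors $\gamma u_i$ have length $O(T_r)$,
because the form is comparable with the Euclidean one on $U$. So Cramer's rule
bounds the entries of $g$ in terms of $A$, and $g$ lies in a finite set.

The Gram matrix $G$ of the frame satisfies $g^tGg=\lambda G$. This is a
nontrivial linear condition on symmetric matrices, since $g$ is not a scalar.
Thus the frame lies on one of finitely many hypersurfaces, which occupy a
proportion $O_A(1/T_1)$ of the box. Apply Lemma \ref{boxes}, let $B\to\infty$,
and then let $A\to\infty$.

For any other special $U$, the map $1_U\oplus-1_W$ lies in $\Gamma^1$. The
projection onto $U$ then has bounded denominator, so $D(U)$ is bounded. Only
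finitely many such $U$ have a plane meeting $\Omega$.
\end{proof}

\section{Counting subform planes}\label{sec:count}

Let $\Gr$ be the Grassmannian of $r$-dimensional subspaces of $V$. Its rational
points were counted in \cite{Sch68}, \cite{FMT} and \cite{Thunder}. We need
Peyre's theorem that they are equidistributed \cite[\S\S5--6]{Peyre}.

\begin{theorem}[Peyre]\label{peyre}
There is a finite measure $\nu$ on $\prod_v\Gr(F_v)$, a product of measures with
continuous positive densities, such that
\[
  \lim_{B\to\infty}B^{-N}\#\{U\in\Gr(F)\cap E\mid\Ht(U)\le B\}=\nu(E)
\]
for every Borel set $E$ whose boundary has measure zero.
\end{theorem}

Let $\varphi\not\equiv0$ be as in Lemma \ref{unfold}, and take its support for
$\Omega$. Let $w(U)$ be the integral of $\varphi$ over the plane of $U$, and let
$w(U)=0$ if $U_\R$ is not positive definite. This is a continuous function of
$U_\R$.

\begin{proposition}\label{weighted}
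There is a constant $c_\varphi>0$ such that
\[
   \Sigma(X):=\sum_{\vol(U)\le X}\kappa(U)w(U)\sim c_\varphi X^{N/k}.
\]
\end{proposition}

\begin{proof}
Let $\Sigma_z(X)$ be the sum of $w(U)$ over the $U$ with $v_z(U)\le X$. The
function $f_z=v_z/\Ht^k$ involves only finitely many places. On the support of
$w$ it is bounded above and below, and it is continuous off the null set where
one of those components is degenerate. Approximating $w$ and $f_z$ by step
functions in Theorem \ref{peyre} gives
\[
   \Sigma_z(X)\sim c_zX^{N/k},\qquad c_z=\int wf_z^{-N/k}\,d\nu .
\]

Suppose $U$ contributes to $\Sigma(X)$ or to $\Sigma_z(X)$, and
$j\le\sigma(U)<j+1$. By Corollary \ref{trunc} it lies in $\UU(B_j)$, where
$B_j=Ce^{Cj}X^{1/k}$ for a constant $C$. By Proposition \ref{sieve} there are
$O_t(e^{-tj}B_j^N)$ such $U$. Taking $t$ large and summing over $j$, we see that
both sums are $O(X^{N/k})$, uniformly in $z$. In particular the $c_z$ are
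bounded.

Call $U$ {\sl bad} if it is special or $\sigma_z(U)>z^{-1/2}$. Once $X$ is large
in terms of $z$, Propositions \ref{sieve} and \ref{special} show that every
$\UU(B_j)$ contains $O(z^{-1/2}B_j^N)$ bad subspaces. Take the geometric mean of
this bound and the previous one, and sum over $j$. We find that the bad subspaces
contribute $O(z^{-1/4}X^{N/k})$ to either sum.

The other subspaces have $\kappa(U)=1$ and $\vol(U)=v_z(U)(1+O(z^{-1/2}))$. Hence
the upper and lower limits of $X^{-N/k}\Sigma(X)$ are both $c_z+O(z^{-1/4})$.
Letting $z\to\infty$ shows that the limit exists.

By Theorem \ref{peyre} there are $\gg B^N$ subspaces in $\UU(B)$ on which $w$
exceeds a positive constant. By Proposition \ref{sieve}, half of them have
$\sigma(U)\ll1$, and so $\vol(U)\ll B^k$. Thus the limit is positive.
\end{proof}

\begin{theorem}\label{subform}
If $\Gamma$ is a congruence group, then the number of $\Gamma$-orbits of subform
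planes of volume at most $X$ is asymptotic to $cX^{(N-k)/k}$ for some $c>0$.
\end{theorem}

\begin{proof}
By partial summation,
\[
  \sum_{\vol(U)\le X}\frac{\kappa(U)w(U)}{\vol(U)}
     \sim\frac{N}{N-k}\,c_\varphi X^{(N-k)/k}.
\]
By Lemma \ref{unfold} each orbit contributes between $1-\varepsilon$ and $1$ to
the left side. So the number of orbits, divided by $X^{(N-k)/k}$, has positive
and finite upper and lower limits whose ratio is at most $(1-\varepsilon)^{-1}$.
Let $\varepsilon\to0$.
\end{proof}

\section{Counting Weil restriction planes}\label{sec:weil}

There are no Weil restriction planes unless $2m\le N$, so for $k\ge n/2$ the count
is already complete. For the remaining $k$ we need only an upper bound, and we
may take $\Gamma$ to be the image of $\Or(L)$.

Fix $e\ge2$ with $em\le N$, and put $J=(e-1)m$. Thus $J\ge3$ and $J+r+1=N-k$.
Let $R$ be the ring of integers of $K$, let $\Delta$ be the absolute norm of the
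discriminant of $K/F$, and let $h$ be the order of the $2$-torsion in the class
group of $K$. The lattice $M=L\cap W$ need not be an $R$-module, so let $M_0$ be
its largest $R$-submodule. Put
\[
    I=[M:M_0],\qquad D=\disc M,
\]
so that $\disc M_0=I^2D$. Let $I_p$ and $D_p$ be the local factors of $I$ and $D$.
Let $S'$ be the set of primes of $F$ dividing $2ID\Delta\disc L$. For any constant
$C$ we have $C^{\#S'}\ll(ID\Delta)^\varepsilon$.

The elements of $K^\times/K^{\times2}$ with even valuation at all primes not
above $S'$ form a group, which we call $K(S')$. Its order is
$O(2^{e\#S'}h)$.

\begin{lemma}\label{height}
Each $(M/M_0)_p$ is generated by $J$ elements, and
$\disc\h_\OO\ge(ID)^k\Delta^{mk/2}$.
\end{lemma}

\begin{proof}
Put $P=M^\#$ and $\Lambda=RP$. Since $R$ acts by self-adjoint maps,
$\Lambda=M_0^\#$, and $\Lambda/P$ is dual to $M/M_0$. Identify $\h$ with
$\wedge^2_KW$ by means of $[x,y]$. Then $\langle A,x\wedge y\rangle=\pm(Ax,y)$,
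so $\h_\OO$ is dual to the $\OO$-span $P\wedge P$ of the $x\wedge y$ with
$x,y\in P$.

For an $R$-lattice of rank $a$, the discriminant of the trace form is $\Delta^a$
times the norm of the discriminant over $R$. It follows that
$\disc\wedge^2_R\Lambda=\Delta^{-mk/2}(\disc\Lambda)^k$. Therefore
\[
  \disc\h_\OO=\Delta^{mk/2}(I^2D)^k\,[\wedge^2_R\Lambda:P\wedge P]^{-2},
\]
and we must show that the index is at most $I^{k/2}$.

Both remaining assertions are local at $p$, and they are unaffected by an
unramified extension of $\OO_p$. So we may assume that the residue field has more
than $em$ elements. Then $P$ contains an $R$-basis $e_1,\dots,e_m$ of $\Lambda$,
because being a basis is the nonvanishing of a nonzero polynomial of degree at
most $em$ on $(P/pP)^m$. Thus $\Lambda/P$ is a quotient of $(R/\OO)^m$, which is
free of rank $J$.

Let $P_i\subset R$ be the set of coefficients of $e_i$ in the elements of
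$P\cap(Ke_1+\dots+Ke_i)$. Then $1\in P_i$ and $\prod[R:P_i]=I_p$. Order the
$e_i\wedge e_j$ with $i<j$ first by $j$ and then by $i$. The elements of
$P\wedge P$ with leading term a multiple of $e_i\wedge e_j$ have leading
coefficients including $P_iP_j$, which contains both $P_i$ and $P_j$. So the index
is at most $\prod_{i<j}([R:P_i][R:P_j])^{1/2}=I_p^{k/2}$.
\end{proof}

\begin{corollary}\label{lower}
We have $\vol(Y)\gg h^{-1}(ID)^{k/2-\varepsilon}\Delta^{mk/4-\varepsilon}$.
\end{corollary}

\begin{proof}
An element of $\Or(L)$ that preserves $W_Y$ preserves its conjugates, so it is
$K$-linear on $W$. Those that fix $U$ pointwise and have determinant $1$ over $K$
form a subgroup of bounded index. Let $\CC_p$ be as in Lemma \ref{localupper}.
The image of $H(F)\cap\CC$ is the kernel of the spinor norm on that subgroup.

For $p\notin S'$ the lattice $M_p$ is a unimodular $R_p$-lattice and an orthogonal
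summand of $L_p$. So $\mu_p(\CC_p)=1+O(q^{-2})$ for those primes, and the spinor
norms lie in $K(S')$. Now combine Proposition \ref{tam} with Lemmas
\ref{localupper} and \ref{height}.
\end{proof}

The orbit of $Y$ is determined by four things: the field $K$, the isometry class
of the quadratic $R$-lattice $M_0$, the overlattice $M$ of $M_0$, and the
$\Or(L)$-orbit of the primitive embedding $M\to L$. We bound the second and the
fourth here, and the third in the appendix.

\begin{lemma}\label{classes}
Given $K$ and the discriminant ideal of $M_0$ over $\OO$, there are
$O(h^2(ID\Delta)^\varepsilon)$ possibilities for the isometry class of $M_0$.
\end{lemma}

\begin{proof}
There are $O(1)$ choices for the signature. The determinant of $[x,y]$ lies in
$K(S')$, and it determines $M_0$ at all primes not above $S'$, where $M_0$ is
unimodular. Let $p\in S'$, and let $a$ be the valuation of the discriminant ideal
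at $p$. At a prime above $p$, the form multiplied by a generator of the different
is integral on $M_0$, with determinant of valuation at most $a$. Jordan splitting
\cite[\S91]{OM} then leaves $O((1+a)^m)$ local classes. So there are
$O(h(ID\Delta)^\varepsilon)$ genera.

The form is indefinite of rank at least $3$, so each spinor genus is a single
class \cite[104:5]{OM}. The local groups of spinor norms contain all squares, and
away from $S'$ they contain all units. By \cite[102:7]{OM} a genus therefore has
$O(C^{\#S'}h)$ spinor genera, for some constant $C$.
\end{proof}

\begin{lemma}\label{embed}
Let $M$ be an integral $\OO$-lattice of rank $N-r$ and discriminant $D$. The
primitive isometric embeddings $M\to L$ with totally positive definite orthogonal
complement form $O(D^{(r+1)/2})$ orbits under $\Or(L)$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ there is at most one orbit. Given an embedding
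with $r>0$, let $L'$ be the projection of $L$ to the orthogonal complement. It has
rank $dr$ over $\Z$ and covolume $\asymp D^{-1/2}$. A shortest nonzero $v\in L'$
thus has $(v,v)\ll D^{-1/(dr)}$ at every real place. Also $\OO v$ has bounded
index in $Fv\cap L'$, since otherwise Minkowski's theorem would give a shorter
vector there.

Lift $v$ to $l=x+v\in L$, where $x$ is one of $D$ fixed representatives of
$M^\#/M$. The number $(l,l)$ lies in $\OO$, and it differs from $(x,x)$ by a
bounded amount at every real place. So there are $O(D)$ possibilities for the
abstract lattice $M+\OO l$ containing $M$. Its saturation $M_1$ in $L$ contains it
with bounded index, so there are $O(D)$ possibilities for $M_1$ too. We have
$\disc M_1\ll D^{1-1/r}$. By induction each $M_1$ has $O(D^{(r-1)/2})$ orbits of
embeddings, and the result follows.
\end{proof}

\begin{theorem}\label{weil}
There is a $\delta>0$ such that the number of $\Gamma$-orbits of Weil restriction
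planes of volume at most $X$ is $O(X^{(N-k)/k-\delta})$.
\end{theorem}

\begin{proof}
Put $s=(N-k)/k-\delta$. It is enough to show that the sum of $\vol(Y)^{-s}$ over
the orbits converges, for each fixed $e$.

Sort the orbits by $K$ and by the following data at each $p$: the number $D_p$,
and the exponents $b_1\ge\dots\ge b_J\ge0$ of the elementary divisors of
$(M/M_0)_p$. These data determine the discriminant ideal of $M_0$. We first
bound the number of possible $M_p$ when $M_0$ and the data are given and $b_1>0$.

The radical of the form on $M_p/p^bM_p$ has order at most $D_p$. Its order is
also $O(q^{br})$, because $M$ is primitive of corank $r$ in $L$, so a subgroup of
index at most $q^{br}$ in the radical pairs trivially with all of $L_p/p^bL_p$.
Put $\theta=1/(20(r+1))$. Combining the two bounds, the order is
$O(q^{br(1/2+\theta)}D_p^{1/2-\theta})$.

Let $j_t$ be the number of $i$ with $b_i\ge t$. For $1\le j\le J$ we have
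$j(J+1-j)\ge J$, and so
\[
  \sum_ib_i(i-\tfrac12)=\sum_{t=1}^{b_1}\frac{j_t^2}2
     \le\frac{J+1}2\sum_ib_i-\frac{Jb_1}2 .
\]
Proposition \ref{over} now bounds the number of $M_p$ by a constant times
\begin{equation}\label{localcount}
   I_p^{(J+1+r)/2+r\theta}\,D_p^{J/2-J\theta}\,q^{-Jb_1/2}.
\end{equation}

Corollary \ref{lower} and Lemmas \ref{classes} and \ref{embed} show that the
orbits belonging to $K$ contribute
\[
   \ll h^{2+s}\Delta^{-smk/4+\varepsilon}\prod_pZ_p .
\]
Here $Z_p$ is the sum, over the data at $p$, of
$(I_pD_p)^{-sk/2+\varepsilon}D_p^{(r+1)/2}$ times the number
(\ref{localcount}), with that number replaced by $1$ when $b_1=0$. Recall that
$sk/2=(J+r+1)/2-\delta k/2$, and take $\delta k/2+\varepsilon\le\theta$.

A term with $b_1=0$ is at most $D_p^{-J/2+\theta}$. A term with $b_1>0$ is at most
\[
   I_p^{(r+1)\theta}D_p^{-(J-1)\theta}q^{-Jb_1/2}
      \le D_p^{-2\theta}q^{-9Jb_1/20},
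\]
because $I_p\le q^{Jb_1}$. There are at most $(b_1+1)^J$ sequences with a given
$b_1$. Since $J\ge3$ we get $Z_p=1+O(q^{-27/20})$. So $\prod Z_p$ converges,
uniformly in $K$.

To sum over $K$ we use two known bounds. The number of extensions $K/F$ of degree
$e$ with $\Delta\le T$ is $O(T^{(e+2)/4})$ \cite{Sch95}. And
$h\ll\Delta^{1/2-\beta}$ for some $\beta>0$ depending only on the degree of $K$
\cite[Theorem 1.1]{BSTTTZ}. Put $s_0=(N-k)/k$, which is at least $(J+1)/k$. Since
$mk-2\ge2k$ and $J\ge3(e-1)$, we have
\[
  \frac{2+s_0}2-\frac{s_0mk}4=1-\frac{s_0(mk-2)}4
     \le1-\frac{J+1}2\le2-\frac{3e}2\le-\frac{e+2}4 .
\]
The saving $\beta$ makes the exponent of $\Delta$ strictly smaller than
$-(e+2)/4$ when $\delta$ and $\varepsilon$ are small. So the sum over $K$
converges.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be an arithmetic group of simplest type acting on $\Hy^n$, and let
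$2\le k<n$. Then $\pi_k(X)\asymp X^{(n-k+1)/k}$ for large $X$. If $\Gamma$ is a
congruence group, then $\pi_k(X)\sim cX^{(n-k+1)/k}$ for some $c>0$.
\end{theorem}

\begin{proof}
The second assertion follows from Lemma \ref{classify} and Theorems \ref{subform}
and \ref{weil}. The first follows from it, since $\Gamma$ is commensurable with a
congruence group.
\end{proof}

In particular, in every Bianchi orbifold and in each of its congruence covers,
the number of totally geodesic surfaces of area at most $X$ is asymptotic to a
positive multiple of $X$.

\begin{corollary}\label{hyper}
In a hyperbolic orbifold of finite volume and dimension $n\ge3$, the number of
totally geodesic hypersurfaces of volume at most $X$ is either bounded or
$\asymp X^{2/(n-1)}$.
\end{corollary}

\begin{proof}
If there are infinitely many such hypersurfaces of finite volume, then the
orbifold is arithmetic by \cite[Theorem 1.1]{BFMS}; see also \cite{MM} for closed
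$3$-manifolds. An arithmetic orbifold containing one is of simplest type
\cite[\S1.1]{BHW}. Apply Theorem \ref{main} with $k=n-1$.
\end{proof}

\appendix

\section{Overlattices}

In this appendix all lattices are over $\OO_p$, and $\varpi$ is a uniformizer.

\begin{lemma}\label{quad}
Let $f$ be a polynomial over $\OO_p$ of degree at most $2$ in $l$ variables, with
constant term zero and with some coefficient of valuation at most $a$. Then the
set of $x\in\OO_p^l$ with $f(x)\in p^b$ has measure at most $2q^{-(b-a)/2}$.
\end{lemma}

\begin{proof}
Dividing by a power of $\varpi$, we may assume that $a=0$ and $b>0$. If a
quadratic coefficient is a unit, then the quadratic part takes a unit value on a
basis vector or on a sum of two basis vectors. On each line in that direction,
$f$ is a unit times $(t-\alpha)(t-\alpha')$, with $\alpha$ and $\alpha'$ in an
extension field. So $t$ must lie in one of two balls of radius $q^{-b/2}$.
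Otherwise a linear coefficient is a unit. Then $f$ is an isometry on each line in
that coordinate direction, and the measure is $q^{-b}$.
\end{proof}

\begin{proposition}\label{over}
Let $M_0$ be a lattice of rank $l\le N$ with a symmetric bilinear form. Let
$b_1\ge\dots\ge b_l\ge0$ be integers and $\lambda_1,\dots,\lambda_l$ positive
numbers. Consider the integral lattices $M\supset M_0$ such that
$M/M_0\cong\bigoplus\OO_p/p^{b_i}$ and such that, for each $i$, the radical of the
form on $M/p^{b_i}M$ has order at most $\lambda_i$. Their number is
\[
   \ll\prod_{b_i>0}q^{b_i(i-1/2)}\lambda_i .
\]
\end{proposition}

\begin{proof}
Fix a basis of $M_0$, and apply Gaussian elimination to $M$, pivoting at each step
on a coordinate of largest absolute value. This gives an ordering
$e_1,\dots,e_l$ of the basis with the following property. If $M^i$ is the
intersection of $M$ with the span of $e_i,\dots,e_l$, then
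\[
   M^i=\OO_pf_i\oplus M^{i+1},\qquad
   f_i\in\varpi^{-b_i}(e_i+M^{i+1}).
\]
There are $l!$ orderings, so we fix one. We then choose $M^l,M^{l-1},\dots,M^1$ in
turn. When $b_i=0$ there is no choice. Suppose that $b=b_i>0$ and that $M^{i+1}$
is given. Fix one lattice $M$ of the required kind which extends it, and let $f$
be its vector $f_i$.

Any other choice of $M^i$ is generated over $M^{i+1}$ by $f+\varpi^{-b}w$, where
$w\in M^{i+1}$ matters only modulo $p^bM^{i+1}$. For this lattice to be integral,
$w$ must lie in
\[
   Z=\{w\in M^{i+1}\mid(w,M^{i+1})\subset p^b\}
\]
and must satisfy
\begin{equation}\label{normcond}
   2(f,w)+\varpi^{-b}(w,w)\in p^b .
\end{equation}
Let $Z'\subset Z$ be defined by $(f,w)\in p^b$, and write $[Z:Z']=q^a$. Then
$0\le a\le b$.

The elements of $Z'$ pair trivially with $M^i$ modulo $p^b$. Those that also pair
trivially with $f_1,\dots,f_{i-1}$ form a subgroup of index at most
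$q^{b(i-1)}$. Modulo $p^bM^{i+1}$, that subgroup embeds in the radical of
$M/p^bM$. Hence
\[
   [Z:p^bM^{i+1}]\le q^{a+b(i-1)}\lambda_i .
\]

The left side of (\ref{normcond}) is a polynomial on $Z$ with integral
coefficients. If $a>0$, one of its linear coefficients has valuation
$b-a+v_p(2)$. By Lemma \ref{quad}, the proportion of $Z$ satisfying
(\ref{normcond}) is $O(q^{-a/2})$, and this is trivially true for $a=0$. So the
number of choices for $M^i$ is $O(q^{a/2+b(i-1)}\lambda_i)$, which is
$O(q^{b(i-1/2)}\lambda_i)$.
\end{proof}

\end{document}
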